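\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tP}{\mathbb{P}}
\newcommand{\tE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\eps}{\varepsilon}
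\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global solution to an energy critical 2-D stochastic wave equation]
{Large data global solution to an energy critical 2-D stochastic wave equation
with exponential nonlinearity in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $H^1$-critical stochastic wave equation with exponential nonlinearity
and multiplicative noise on a smooth bounded planar domain, under the Dirichlet or
the Neumann boundary condition. We show that every initial datum in the energy space
gives rise to a unique maximal solution and that, in the defocusing case, this
solution can explode only if its energy is unbounded. We deduce global
well-posedness for data of any size, for a class of diffusion coefficients which may
grow exponentially. An example shows that, for the Neumann problem, the admissible
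exponential rate cannot be increased. The proof combines a pathwise
non-concentration argument with a maximal inequality along the flow of the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

This paper concerns the long time behaviour of the stochastic nonlinear wave
equation (SNLWE)
\begin{equation}\label{eqn-SNLWE}
\left\{
\begin{array}{ll}
u_{tt}+Au+f(u)=G(u)\dot W & \text{in } [0,\infty)\times\cO,\\
u(0)=u_0,\quad u_t(0)=u_1 & \text{on } \cO.
\end{array}
\right.
\end{equation}
Here $\cO\subset\R^2$ is a smooth bounded domain, $-A$ is the Dirichlet or the
Neumann Laplacian, $W$ is a cylindrical Wiener process and $(u_0,u_1)$ belongs to the
energy space $H_A\times L^2(\cO)$, where $H_A$ is $H^1_0(\cO)$ or $H^1(\cO)$. For
nonlinearities of polynomial growth there is a large literature, see for instance
\cite{On} and its references. In dimension two the critical growth is given by the
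Moser--Trudinger inequality, and the model nonlinearity is
\begin{equation}\label{eqn-model}
f(s)=s\bigl(e^{4\pi s^2}-1\bigr).
\end{equation}

For the deterministic equation on $\R^2$, small global solutions were constructed by
Nakamura and Ozawa \cite{NO}. Ibrahim, Majdoub and Masmoudi proved global existence
up to the Moser--Trudinger energy threshold \cite{IMM1}, and local existence for all
data of finite energy \cite{IMM2}. Struwe removed the threshold for smooth data,
first in the radial case \cite{St1} and then in general \cite{St2}. On a bounded
domain, Ibrahim and Jrad \cite{IJ} obtained global solutions at and below the
threshold, and showed that above it the solution map is not uniformly continuous.

The stochastic problem \eqref{eqn-SNLWE} was introduced by Brze\'zniak and Rana
\cite{BR}. By means of stochastic Strichartz estimates they constructed a unique
local maximal solution when $\|u_0\|_{H_A}<1$. At a finite lifetime, either a
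Strichartz norm of their solution is infinite or $\|u(t)\|_{H_A}$ approaches $1$.
Since the noise feeds energy into the system, no threshold on the energy is
preserved, and a global theory has to deal with large solutions. In dimensions
$d\ge3$ and for additive noise, Brun, Li and Liu \cite{BLL} did this by perturbing
the deterministic flow. That method needs stability estimates which are uniform on
sets of bounded energy, and by \cite{IJ} these fail for \eqref{eqn-model}.

Our aim is to remove both the smallness condition and the restriction to short
times. We prove the following, for either boundary condition.
\begin{enumerate}[label=(\roman*)]
\item If $f$ has at most square exponential growth and $G$ is locally Lipschitz,
then \eqref{eqn-SNLWE} has a unique maximal solution for \emph{every} datum in the
energy space (Theorem \ref{thm-local}). This covers
$f(s),g(s)=\pm s(e^{4\pi s^2}-1)$, with $G(u)$ the multiplication by $g(u)$, which
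are the coefficients that motivate \cite{BR}.
\item If $f$ is defocusing, then the solution can explode only if its energy is
unbounded (Theorem \ref{thm-explosion}). No growth condition on $G$ is needed here.
\item If in addition $\|G(u)\|^2\lesssim 1+\|u\|_{H_A}^2+\int_\cO|uf(u)|\,dx$, then
the problem is globally well-posed (Theorem \ref{thm-global}). For
\eqref{eqn-model} this allows additive noise, and also
$|g(s)|\lesssim(1+|s|)e^{2\pi s^2}$.
\item For the Neumann problem the constant $2\pi$ in (iii) cannot be increased
(Proposition \ref{prop-example}).
\end{enumerate}
As far as we know, (iii) is the first global result for \eqref{eqn-SNLWE} with
critical nonlinearity, and on a bounded domain it is new above the threshold of
\cite{IJ} even for $G=0$. Two limitations should be stated. The local theorem of
\cite{BR} also applies to abstract coefficients defined only on a subset of a
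Strichartz space, and we do not consider those. Moreover, for $g=f$ we prove (i) and
(ii), but we do not decide whether explosion occurs.

We use no Strichartz estimates. The local theory rests on splitting a function of
class $H^1$ into a bounded and a small part, in the spirit of \cite{IMM2}. The
strategy for (ii) is that of Struwe \cite{St2}: a Morawetz multiplier, in which an
average of the solution is subtracted, shows that the angular part of the
concentrating energy vanishes, and then an anisotropic Moser--Trudinger inequality
applies. Such multipliers are classical for critical wave equations \cite{SS}, and
were used in three dimensional domains in \cite{BLP,BP}. We give a version of the
argument which needs only smooth cut-offs at the scale of the light cone, and which
works up to the boundary for solutions of finite energy. The noise causes a further
difficulty. The multipliers are centred at the time and place of the explosion, so
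they are not adapted. We overcome this by Proposition \ref{prop-maximal}, a scale
invariant estimate of the stochastic integrals which holds for all test functions at
once.

The paper is arranged as follows. Section \ref{sec-notation} fixes the notation and
Section \ref{sec-MT} contains two consequences of the Moser--Trudinger inequality.
The assumptions, the notion of solution and an approximation problem are introduced
in Section \ref{sec-prelim}. Section \ref{sec-energy} is about the stochastic energy
estimates, and in Section \ref{sec-nonconc} we exclude concentration. The main
theorems are stated and proved in Section \ref{sec-main}. Appendix
\ref{sec-example} contains the example of explosion.

\section{Notation and conventions}\label{sec-notation}

The letter $C$ denotes a constant which may change from line to line, and $B_R$ is
the open disc in $\R^2$ with centre $0$ and radius $R$.

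\subsection{Function spaces}
Let $\nu$ be the outward unit normal to $\partial\cO$ and $H=L^2(\cO)$. The space
$H_A$ equals $H^1_0(\cO)$ in the Dirichlet case and $H^1(\cO)$ in the Neumann case,
and carries the $H^1$ norm. We put $\cH=H_A\times H$ and denote by $S(t)$, $t\in\R$,
the $C_0$-group on $\cH$ generated by $(u,v)\mapsto(v,-Au)$. Let $\Pi_n$ be the
orthogonal projection in $H$ onto the first $n$ eigenfunctions of $A$. These are
smooth on $\overline\cO$, and $\Pi_n\to I$ strongly in both $H$ and $H_A$.

Test functions are taken from the Hilbert space
$V=H^3(\R^2)\hookrightarrow C^1_b(\R^2)$. Elements of $L^1(\cO)$ are extended by
zero. They and their first order distributional derivatives then belong to $V^*$.
Inner products and dualities are written $\lb\cdot,\cdot\rb$. Spatial integrals
without an indicated domain are taken over $\cO$.

\subsection{Stochastic analysis}
We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\tP)$ satisfying
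the usual hypothesis. The process $W=\sum_kW_kh_k$ is a cylindrical Wiener process on
a separable Hilbert space $K$ with orthonormal basis $\{h_k\}$, and $\gamma(K,H)$ is
the space of Hilbert--Schmidt operators.

A stopping time $\tau>0$ is called accessible if it has an announcing sequence, i.e.\
bounded stopping times $\tau_k<\tau$ which increase to $\tau$. The It\^o integral of
a continuous adapted process given on $[0,\tau)$ is defined on $[0,\tau)$ by stopping
at the times $\tau_k$. It has a limit as $t\nearrow\tau$ almost surely on the event
where its quadratic variation is finite. We also use that a real continuous local
martingale on $[0,\tau)$ is, almost surely, bounded above if and only if it is
bounded below. This follows from its representation as a time-changed Brownian
motion, see \cite[Chapter V, \S1]{RY}.

\section{Moser--Trudinger estimates}\label{sec-MT}

Moser's inequality \cite{Mo} states that, for every bounded open set
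$D\subset\R^2$,
\begin{equation}\label{eqn-Moser}
\int_De^{4\pi h^2}dx\le C|D|\qquad\text{if } h\in H^1_0(D),\ \|\nabla h\|_{L^2(D)}\le1 .
\end{equation}
Let $D$ be a bounded Lipschitz domain and let $h_D$ be the mean of $h$ over $D$. By
an extension operator and the Poincar\'e inequality, there is $a=a(D)>0$ such that
\begin{equation}\label{eqn-Trudinger}
\int_De^{a(h-h_D)^2}dx\le C(D)\qquad\text{if } h\in H^1(D),\ \|\nabla h\|_{L^2(D)}\le1 .
\end{equation}
The same number $a$ serves for all dilates of $D$.

\begin{lemma}\label{lem-Nemytskii}
Let $E$ be a separable Hilbert space and let $h:\cO\times\R\to E$ be measurable.
Assume that $h(\cdot,0)\in L^2(\cO;E)$ and that, for some $\alpha>0$,
\[
|h(x,s)-h(x,s')|_E\le C\bigl(e^{\alpha s^2}+e^{\alpha s'^2}\bigr)|s-s'| .
\]
Then $u\mapsto h(\cdot,u(\cdot))$ maps $H^1(\cO)$ into $L^2(\cO;E)$ and is Lipschitz
in a neighbourhood of each point.
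\end{lemma}

\begin{proof}
By \eqref{eqn-Trudinger} there is $a_0>0$ such that $\int e^{a_0w^2}\le C$ whenever
$\|w\|_{H^1}\le1$. Let $\rho>0$ satisfy $32\alpha\rho^2\le a_0$. Given
$u_*\in H^1(\cO)$, choose $b\in H^1\cap L^\infty$ with $\|u_*-b\|_{H^1}<\rho$. If
$\|u-u_*\|_{H^1}<\rho$, then
\[
\int e^{4\alpha u^2}\le e^{8\alpha\|b\|_\infty^2}\int e^{8\alpha(u-b)^2}
\le Ce^{8\alpha\|b\|_\infty^2}.
\]
Thus $e^{\alpha u^2}$ is bounded in $L^4$ on this ball. We conclude by the H\"older
inequality and the embedding $H^1\hookrightarrow L^4$.
\end{proof}

The next lemma is a polar form of the improved Moser--Trudinger inequality of Struwe
\cite{St2}. We denote polar coordinates by $(r,\vartheta)$.

\begin{lemma}\label{lem-anisotropic}
Let $(U_n)$ be a bounded sequence in $H^1(\R^2)$, supported in $\overline{B_3}$, such
that
\[
\|U_n\|_{L^2(\R^2)}+\|\nabla U_n\|_{L^2(B_{1/2})}
+\|\partial_\vartheta U_n\|_{L^2(\R^2)}\to0 .
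\]
Then $\limsup_n\int_{B_3}e^{\beta U_n^2}dy<\infty$ for every $\beta>0$.
\end{lemma}

\begin{proof}
Let $D$ be a rectangle and $0\ne h\in H^1_0(D)$. The function $h(lz_1,z_2/l)$ is
defined on a rectangle of the same area, and the minimum over $l>0$ of its Dirichlet
integral is $2\|\partial_1h\|_{L^2}\|\partial_2h\|_{L^2}$. Hence, by
\eqref{eqn-Moser},
\begin{equation}\label{eqn-anisotropic}
\int_De^{\beta h^2}dz\le C|D|\qquad\text{if }
\beta\|\partial_1h\|_{L^2}\|\partial_2h\|_{L^2}\le2\pi .
\end{equation}
Take smooth functions with $\zeta_0+\zeta_1+\zeta_2=1$ on $\overline{B_3}$, where
$\zeta_0$ has compact support in $B_{1/2}$ and each of $\zeta_1,\zeta_2$ has compact
support in a sector $\{\frac14<r<4,\ \vartheta\in I\}$ with $|I|<2\pi$. Since
$\|\nabla(\zeta_0U_n)\|_{L^2}\to0$, inequality \eqref{eqn-Moser} bounds the integral
of $\exp(9\beta(\zeta_0U_n)^2)$ over $B_3$ for large $n$. For $i=1,2$, regard
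$\zeta_iU_n$ as a function of $(r,\vartheta)$ on a rectangle. Its $r$-derivative is
bounded in $L^2$ and its $\vartheta$-derivative tends to $0$ in $L^2$, so
\eqref{eqn-anisotropic} gives the same bound. Finally,
$e^{\beta U_n^2}\le\sum_i\exp(9\beta(\zeta_iU_n)^2)$.
\end{proof}

\section{Local well-posedness -- preliminary results}\label{sec-prelim}

\subsection{SNLWE and assumptions}
The first two of the following hypotheses are in force throughout the paper. The
other two are assumed only where stated.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $f\in C^1(\R)$ and $|f'(s)|\le Ce^{\alpha s^2}$ for some $\alpha>0$.
\item\label{A2} The map $G:H_A\to\gamma(K,H)$ is Lipschitz in a neighbourhood of
each point.
\item\label{A3} The function $f$ has a primitive $\Phi\ge1$ such that, for some
$\kappa>6$,
\[
sf(s)\ge\kappa\Phi(s)-C,\qquad s\in\R .
\]
\item\label{A4} There is $C_G>0$ such that
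\[
\|G(u)\|^2_{\gamma(K,H)}\le C_G\Bigl(1+\|u\|_{H_A}^2+\int|uf(u)|\Bigr),
\qquad u\in H_A .
\]
\end{enumerate}
We write $F(u)=f\circ u$. By Lemma \ref{lem-Nemytskii}, the maps $F$ and
$u\mapsto\Phi\circ u$ are locally Lipschitz from $H_A$ to $H$. Neither $F$ nor $G$
need be bounded on bounded sets.

\begin{remark}\label{rem-examples}
The function \eqref{eqn-model} satisfies \ref{A1} and \ref{A3}, and so does
$se^{\alpha s^2}$ for each $\alpha>0$. Suppose, as in \cite{BR}, that
$K\hookrightarrow L^\infty(\cO)$, $\sum_k\|h_k\|_\infty^2<\infty$ and
$G(u)h=g(u)h$, where $g$ satisfies the condition \ref{A1}. Then \ref{A2} holds by
Lemma \ref{lem-Nemytskii} with $E=\ell^2$. Moreover, \ref{A4} holds if
$g(s)^2\le C(1+s^2+|sf(s)|)$. For \eqref{eqn-model} this means
$|g(s)|\le C(1+|s|)e^{2\pi s^2}$. Every constant map $G$ also satisfies \ref{A2} and
\ref{A4}.
\end{remark}

\subsection{Definition of a local mild solution}

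\begin{definition}\label{def-solution}
Let $\fu_0=(u_0,u_1)$ be an $\cF_0$-measurable $\cH$-valued random variable. A local
mild solution to \eqref{eqn-SNLWE} is a pair $(\fu,\tau)$, where $\tau>0$ is an
accessible stopping time and $\fu=(u,v)$ is a continuous adapted $\cH$-valued process
on $[0,\tau)$ such that, almost surely, for all $t<\tau$,
\begin{equation}\label{eqn-mild}
S(-t)\fu(t)=\fu_0-\int_0^tS(-s)\bigl(0,F(u(s))\bigr)ds
+\int_0^tS(-s)\bigl(0,G(u(s))\bigr)dW(s).
\end{equation}
It is called the maximal solution if every local mild solution $(\hat\fu,\hat\tau)$
with the same datum satisfies $\hat\tau\le\tau$ and $\hat\fu=\fu$ on $[0,\hat\tau)$,
almost surely. It is called global if $\tau=\infty$ almost surely.
\end{definition}

After applying $S(t)$, the first component of \eqref{eqn-mild} is the usual Duhamel
formula for $u$. No Strichartz norm enters the definition, so uniqueness is meant in
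the whole energy class. Projecting \eqref{eqn-mild} on the eigenfunctions of $A$ we
see that $u\in C^1([0,\tau);H)$, $u_t=v$ and, in $H_A^*$,
\begin{equation}\label{eqn-weak}
v(t)=u_1-\int_0^t\bigl(Au+F(u)\bigr)ds+Z(t),\qquad Z(t):=\int_0^tG(u)\,dW .
\end{equation}

\subsection{The approximation problem}\label{subsec-approx}
For $u\in H_A$, let $\fr(u)$ be the supremum of all $\rho\in(0,1]$ such that, on the
open ball with centre $u$ and radius $\rho$, both $F$ and $G$ are bounded by $1/\rho$
and Lipschitz with constant $1/\rho$. Then $\fr>0$. If $\rho$ is admissible for $u$
and $\|u-u'\|_{H_A}<\rho$, then $\rho-\|u-u'\|_{H_A}$ is admissible for $u'$. Hence
$\fr$ is $1$-Lipschitz.

Fix a Lipschitz function $\theta:\R\to[0,1]$ which equals $0$ on $(-\infty,\frac14]$
and $1$ on $[\frac12,\infty)$, and put $F_n=\theta(n\fr)F$, $G_n=\theta(n\fr)G$. If
$\theta(n\fr(u))\neq0$, then $F$ and $G$ are bounded by $4n$ and $4n$-Lipschitz on
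the ball of radius $1/(4n)$ about $u$. It follows that $F_n$ and $G_n$ are bounded
and globally Lipschitz. We call \eqref{eqn-mild} with $F_n,G_n$ in place of $F,G$ the
$n$-th problem.

By the standard theory for Lipschitz coefficients \cite[Section 7.1]{DPZ}, the $n$-th
problem has a unique global solution $\fu^n=(u^n,v^n)$. No moments of $\fu_0$ are
needed, as one may work on the events $\{\|\fu_0\|_\cH\le k\}\in\cF_0$. Moreover, let
$\fu,\fu'$ solve the $n$-th problem up to a stopping time $\sigma\le T$, and let
$\Gamma\in\cF_0$. The Burkholder inequality and the Gronwall lemma give
\begin{equation}\label{eqn-stability}
\tE\Bigl[\one_\Gamma\sup_{t\le\sigma}\|\fu(t)-\fu'(t)\|_\cH^2\Bigr]
\le C_{n,T}\,\tE\bigl[\one_\Gamma\|\fu(0)-\fu'(0)\|_\cH^2\bigr].
\end{equation}

\section{Stochastic energy estimates}\label{sec-energy}

In this section and the next we assume \ref{A3}, and $(\fu,\tau)$ is a local mild
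solution with announcing sequence $(\tau_k)$. The energy density and the energy are
\[
\fe=\tfrac12v^2+\tfrac12|\nabla u|^2+\Phi(u),\qquad \cE(t)=\int\fe(t).
\]
The energy current $p=-v\nabla u$ satisfies $|p|\le\fe$. We also put
\[
g_k=G(u)h_k,\qquad q=\sum_kg_k^2,\qquad
Q(t)=\int_0^t\!\!\int q=\int_0^t\|G(u(s))\|_{\gamma(K,H)}^2ds,
\]
and, with the convention $\partial_0u=v$,
\[
N^j(t)=\sum_k\int_0^t\partial_ju\;g_k\,dW_k,\qquad j=0,1,2 .
\]
Since $\sum_k\|\partial_ju\,g_k\|_{V^*}^2\le C\cE\|G(u)\|_{\gamma(K,H)}^2$, the $N^j$
are continuous $V^*$-valued local martingales on $[0,\tau)$.

\subsection{Balance laws}

\begin{lemma}\label{lem-balance}
Almost surely, the following identities hold for all $0\le s\le t<\tau$, all
$\phi\in V$ and all $X\in V\times V$ with $X\cdot\nu=0$ on $\partial\cO$:
\begin{align}
\Bigl[\int\phi\,\fe\Bigr]_s^t
&=\int_s^t\!\!\int\bigl(p\cdot\nabla\phi+\tfrac12q\phi\bigr)
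+\lb N^0(t)-N^0(s),\phi\rb,\label{eqn-energy}\\
\Bigl[\int v\,X\cdot\nabla u\Bigr]_s^t
&=\int_s^t\!\!\int\Bigl(\bigl(\tfrac12|\nabla u|^2-\tfrac12v^2+\Phi(u)\bigr)\dv X
-\sum_{i,j=1}^2\partial_iX^j\,\partial_iu\,\partial_ju\Bigr)\notag\\
&\qquad+\sum_{j=1}^2\lb N^j(t)-N^j(s),X^j\rb.\label{eqn-momentum}
\end{align}
\end{lemma}

\begin{proof}
By separability it is enough to treat a fixed $\phi$ and a fixed $X$. The functions
$\tilde u=\Pi_nu$ and $\tilde v=\Pi_nv$ are smooth in $x$, satisfy the boundary
condition, and obey
\[
d\tilde u=\tilde v\,dt,\qquad
d\tilde v=\bigl(\Delta\tilde u-\Pi_nF(u)\bigr)dt+\Pi_nG(u)\,dW .
\]
Apply the It\^o formula to $\frac12\int\phi(\tilde v^2+|\nabla\tilde u|^2)$ and to
$\int\tilde v\,X\cdot\nabla\tilde u$, and integrate by parts in $x$. The boundary
integrands are
\[
\phi\,\tilde v\,\partial_\nu\tilde u\qquad\text{and}\qquad
\partial_\nu\tilde u\,(X\cdot\nabla\tilde u)
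+\tfrac12(X\cdot\nu)\bigl(\tilde v^2-|\nabla\tilde u|^2\bigr).
\]
They vanish for either boundary condition. The remaining terms contain at most first
derivatives of $\tilde u$, and no derivatives of $\tilde v$. On $[0,\tau_k]$ the
processes $\fu$, $F(u)$ and $G(u)$ are continuous in $\cH$, $H$ and $\gamma(K,H)$, so
we can let $n\to\infty$ in every term. It remains to use
\[
\frac{d}{dt}\int\phi\,\Phi(u)=\int\phi f(u)v,\qquad
-\int f(u)\,X\cdot\nabla u=\int\Phi(u)\dv X .
\]
These hold for $\tilde u,\tilde v$, and hence for $u,v$ by Lemma
\ref{lem-Nemytskii}.
\end{proof}

Taking $\phi=1$ on $\cO$ we get
\begin{equation}\label{eqn-total}
\cE(t)=\cE(0)+\tfrac12Q(t)+\int_0^t\lb v,G(u)\,dW\rb .
\end{equation}

\begin{lemma}\label{lem-EQ}
The events $\{\sup_{t<\tau}\cE(t)<\infty\}$ and $\{Q(\tau)<\infty\}$ coincide almost
surely.
\end{lemma}

\begin{proof}
Recall that $\cE,Q\ge0$. On the first event the local martingale in
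\eqref{eqn-total} is bounded above, and on the second it is bounded below. Thus on
either event it is bounded, and then \eqref{eqn-total} shows that both $\cE$ and $Q$
are bounded.
\end{proof}

\subsection{A maximal inequality along the energy flow}
Put
\[
\Omega_*=\{\tau<\infty,\ Q(\tau)<\infty\}.
\]
The point of the next result is that the exceptional set does not depend on $\psi$,
and that the right hand side is invariant under space-time dilations.

\begin{proposition}\label{prop-maximal}
Almost surely on $\Omega_*$, for every $\eps>0$ there is $t_\eps<\tau$ such that
\begin{equation}\label{eqn-maximal}
|\lb N^j(t)-N^j(s),\psi\rb|\le\eps\bigl(\|\psi\|_\infty+(t-s)\|\nabla\psi\|_\infty\bigr)
\end{equation}
for all $t_\eps\le s\le t<\tau$, $\psi\in V$ and $j=0,1,2$.
\end{proposition}

We will write $N^j$ as a superposition of real martingales attached to the curves
along which the energy is transported. The regularization of the velocity field used
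for this is a standard device for continuity equations, see \cite[Section 8.1]{AGS}.

\begin{proof}
For $L\in\mathbb N$ let
\[
\zeta=\tau\wedge\inf\{t<\tau:\ t+\cE(t)+Q(t)\ge L\}.
\]
By Lemma \ref{lem-EQ}, almost every point of $\Omega_*$ lies in $\{\zeta=\tau\}$ for
some $L$. So we fix $L$ and stop the $N^j$ at $\zeta\le L$. They become continuous
square integrable martingales on $[0,\infty)$. We also fix $k$ and put
$\sigma=\tau_k\wedge\zeta$.

\textbf{Step 1. The flow.}
Let $\rho$ be the probability density on $\R^2$ proportional to
$\exp(-\sqrt{1+|x|^2})$. Each derivative of $\rho$ is bounded in modulus by a multiple
of $\rho$. For $\ell\in(0,1]$ put $\rho_\ell=\ell^{-2}\rho(\cdot/\ell)$, and write
$\fe_\ell,p_\ell,q_\ell$ for the convolutions of $\fe,p,q$ with $\rho_\ell$. As
$\Phi\ge1$, we have $\fe_\ell>0$ on $\R^2$. Define
\[
b=p_\ell/\fe_\ell\quad\text{for }t<\zeta,\qquad b=0\quad\text{for }t\ge\zeta .
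\]
Because $|p|\le\fe$, we have $|b|\le1$, and each spatial derivative of $b$ is bounded
by a deterministic constant depending on $\ell$. The flow
\[
\partial_t\xi_t(x)=b(t,\xi_t(x)),\qquad\xi_0(x)=x,
\]
is therefore adapted and consists of diffeomorphisms of $\R^2$. Its Jacobian $J_t(x)$
solves $\partial_tJ=J\,(\dv b)(t,\xi_t)$ and is bounded by a deterministic constant.
For $x\in\R^2$ consider the bounded adapted $V$-valued process
\[
\varphi^x_t=J_t(x)\,\rho_\ell\bigl(\xi_t(x)-\cdot\bigr)\ge0,
\]
which is of class $C^1$ on $[0,\zeta)$. Set
\[
m_t(x)=\int\varphi_t^x\,\fe(t),\qquad
a_t(x)=\int_0^{t\wedge\zeta}\!\!\int\varphi^x_s\,q(s)\,ds,\qquad
I^j_t(x)=\int_0^t\lb dN^j(s),\varphi^x_s\rb,
\]
where $m_t$ is defined for $t<\zeta$, and we take jointly measurable versions of the
$I^j$. A change of variables shows that
\begin{equation}\label{eqn-mass}
\int_{\R^2}m_0(x)\,dx=\cE(0),\qquad\int_{\R^2}a_t(x)\,dx=Q(t\wedge\zeta).
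\end{equation}

\textbf{Step 2. Estimates along the flow.}
Identity \eqref{eqn-energy} says that $d\fe=(\frac12q-\dv p)\,dt+dN^0$ in $V^*$. On
the other hand,
\[
\lb\fe,\partial_t\varphi_t^x\rb
=J_t(x)\,\dv(b\,\fe_\ell)(t,\xi_t(x))=\lb\dv p,\varphi^x_t\rb .
\]
So the It\^o product rule gives
\begin{equation}\label{eqn-m}
m_t(x)=m_0(x)+\tfrac12a_t(x)+I^0_t(x),\qquad t<\zeta .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\sum_i\Bigl(\int\varphi^x_t\,\partial_ju\,g_i\Bigr)^2
\le\int\varphi^x_t|\partial_ju|^2\int\varphi_t^xq .
\]
Hence the quadratic variation satisfies $d[I^j(x)]_t\le2m_t(x)\,da_t(x)$. Let
$m^*(x)=\sup_{t<\zeta}m_t(x)$, with $m^*=0$ if $\zeta=0$. This is a bounded random
variable. The Burkholder--Davis--Gundy inequality and \eqref{eqn-m} yield, for each
$x$,
\[
\tE m^*\le\tE[\one_{\{\zeta>0\}}m_0]+\tfrac12\tE a_\zeta
+C(\tE m^*)^{1/2}(\tE a_\zeta)^{1/2},
\]
with an absolute constant $C$. We absorb the last term and use \eqref{eqn-mass} to
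get $\int_{\R^2}\tE m^*(x)\,dx\le CL$. Now define
\[
\Xi_\ell=\sum_{j=0}^2\int_{\R^2}\sup_{t\ge\sigma}|I^j_t(x)-I^j_\sigma(x)|\,dx .
\]
The same two inequalities give, with $C$ independent of $\ell$ and $k$,
\begin{equation}\label{eqn-Xi}
\tE\,\Xi_\ell\le C\int_{\R^2}(\tE m^*)^{1/2}\bigl(\tE[a_\zeta-a_\sigma]\bigr)^{1/2}dx
\le C\bigl(L\,\tE[Q(\zeta)-Q(\sigma)]\bigr)^{1/2}.
\end{equation}

\textbf{Step 3. Superposition.}
Let $\psi\in C_c^\infty(\R^2)$ and $s<t$ be deterministic, and put $s'=s\vee\sigma$,
$t'=t\vee\sigma$. For each time $r$ a change of variables gives
\[
\int_{\R^2}\psi(\xi_r(x))\,\varphi_r^x\,dx=\rho_\ell*\psi .
\]
The integrand is bounded in $V$, and it vanishes for $x$ outside a deterministic
bounded set because $|\xi_r(x)-x|\le L$. By the stochastic Fubini theorem
\cite[Chapter 4]{DPZ},
\[
\lb N^j(t')-N^j(s'),\rho_\ell*\psi\rb
=\int_{\R^2}\int_{s'}^{t'}\psi(\xi_r(x))\,dI^j_r(x)\,dx .
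\]
The function $r\mapsto\psi(\xi_r(x))$ is Lipschitz with constant
$\|\nabla\psi\|_\infty$. Integrating by parts in $r$ we obtain, almost surely,
\[
|\lb N^j(t')-N^j(s'),\rho_\ell*\psi\rb|
\le2\,\Xi_\ell\bigl(\|\psi\|_\infty+(t-s)\|\nabla\psi\|_\infty\bigr).
\]
Outside one null set this holds for all rational $s,t$, all $\ell=1/i$,
$i\in\mathbb N$, and all $\psi$ in a countable subset of $C_c^\infty$ which is dense
in $V$. Put $\Xi^{(k)}=\liminf_{i}\Xi_{1/i}$. Since $\rho_\ell*\psi\to\psi$ in $V$ and
$N^j$ is continuous in $V^*$, inequality \eqref{eqn-maximal} holds with
$2\Xi^{(k)}$ in place of $\eps$, for all $\psi\in V$ and all $\sigma\le s\le t$.

By \eqref{eqn-Xi}, the Fatou lemma and dominated convergence, $\tE\,\Xi^{(k)}\to0$ as
$k\to\infty$. Therefore $\inf_k\Xi^{(k)}=0$ almost surely. On $\{\zeta=\tau\}$ we have
$\sigma=\tau_k<\tau$, and the proposition follows.
\end{proof}

\section{Pathwise non-concentration}\label{sec-nonconc}

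\begin{theorem}\label{thm-nonconc}
Almost surely on $\Omega_*$,
\begin{equation}\label{eqn-nonconc}
\limsup_{t\nearrow\tau}\int e^{\beta u(t,x)^2}dx<\infty\qquad\text{for every }\beta>0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix a point of $\Omega_*$ at which \eqref{eqn-weak}, Lemma \ref{lem-balance} and
Proposition \ref{prop-maximal} hold, $\cE$ is bounded, and $Z(t)$ has a limit in $H$
as $t\nearrow\tau$. Almost every point of $\Omega_*$ has these properties. The rest
of the argument is deterministic. We write $T=\tau$. Since $u_t=v$, the path $\fu$ is
bounded in $\cH$ on $[0,T)$.

By compactness of $\overline\cO$, it suffices to show that for each $\beta>0$ and
each $x_0\in\overline\cO$ the bound \eqref{eqn-nonconc} holds for the integral over
some neighbourhood of $x_0$. We may assume that $x_0=0$. Throughout the proof
\[
t=T-\lambda,
\]
the symbols $o(\cdot)$ and $O(\cdot)$ refer to $\lambda\to0$, and they are uniform
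with respect to $s\in[t,T)$.

\textbf{Step 1. Energy in light cones.}
By \eqref{eqn-energy} and \eqref{eqn-maximal}, $\int\phi\,\fe(s)$ has a limit as
$s\nearrow T$ for each $\phi\in V$. Hence the measures $\fe(s)\,dx$ converge weakly to
a finite measure $\mu$ on $\overline\cO$. Let $m=\mu(\{0\})$, which may be zero. We
claim that, for every $\delta>0$,
\begin{equation}\label{eqn-cone}
\int_{\cO\cap B_{(1+\delta)\lambda}}\fe(t)\ge m-o(1).
\end{equation}
Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $(-\infty,\frac12]$ and
$\eta=0$ on $[1,\infty)$. The function
\[
\phi(s,x)=\eta\Bigl(\frac{|x|-(T-s)}{\delta\lambda}\Bigr),\qquad s\in[t,T],
\]
is smooth and $\partial_s\phi=-|\nabla\phi|$. So
$\fe\,\partial_s\phi+p\cdot\nabla\phi\le0$. By \eqref{eqn-energy}, $\fe-N^0$ is a
$C^1$ function of time with values in $V^*$. Pairing $\fe-(N^0-N^0(t))$ with $\phi$,
we find
\begin{align*}
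\int\phi(s)\fe(s)-\int\phi(t)\fe(t)&\le\tfrac12\bigl(Q(T)-Q(t)\bigr)
+\lb N^0(s)-N^0(t),\phi(s)\rb\\
&\qquad-\int_t^s\lb N^0(s')-N^0(t),\partial_s\phi(s')\rb\,ds' .
\end{align*}
The space-time derivatives of $\phi$ of order $i\le2$ are $O(\lambda^{-i})$. Thus the
right hand side is $o(1)$ by \eqref{eqn-maximal}. Since $\phi(s)\ge\phi(T)$ and
$\phi(T,0)=1$, we have $\liminf_{s\nearrow T}\int\phi(s)\fe(s)\ge m$. This proves
\eqref{eqn-cone}.

\textbf{Step 2. Coordinates and cut-offs.}
If $0\in\cO$, let $\Psi(x)=x$ and $\bH=\R^2$. If $0\in\partial\cO$, we rotate the axes
so that near $0$ the domain is $\{x_2>h(x_1)\}$ with $h(0)=h'(0)=0$, and we let
$\Psi(x)=(x_1,x_2-h(x_1))$ and $\bH=\{y_2>0\}$. In both cases $\Psi$ preserves area
and $D\Psi=I+O(|x|)$. For small $R$ put
\[
D_R=\Psi^{-1}(B_R\cap\bH)\subset\cO,\qquad\mu_R=\mu\bigl(\overline{D_R}\setminus\{0\}\bigr).
\]
Then $\mu_R\to0$ as $R\to0$. The vector field $Y=(D\Psi)^{-1}\Psi$ is smooth near $0$
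and tangent to $\partial\cO$, with $Y(0)=0$ and $DY=I+O(|x|)$.

As $|\Psi(x)|/|x|\to1$ at $0$, inequality \eqref{eqn-cone} holds also for the sets
$D_{(1+\delta)\lambda}$. By weak convergence,
$\int_{D_R}\fe(s)\le m+\mu_R+o(1)$. Subtracting, we get
\begin{equation}\label{eqn-outside}
\int_{D_R\setminus D_{(1+\delta)(T-s)}}\fe(s)\le\mu_R+o(1).
\end{equation}
Since $R$ is arbitrary, it follows that for each $\delta\in(0,1]$
\begin{equation}\label{eqn-scale}
\int_{D_{3\lambda}}\fe(s)=m+o(1),\qquad
\int_{D_{3\lambda}\setminus D_{(1+\delta)(T-s)}}\fe(s)=o(1).
\end{equation}
In particular the energy in $\Sigma=D_{3\lambda}\setminus D_{2\lambda}$ is $o(1)$ at
all times $s\in[t,T)$.

Let $\chi=\chi_0(\Psi/\lambda)$, where $\chi_0\in C_c^\infty(B_3)$, $0\le\chi_0\le1$
and $\chi_0=1$ on $B_2$. Define a number $c=c(\lambda)$ as follows. If
$0\in\partial\cO$ and the boundary condition is the Dirichlet one, then $c=0$.
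Otherwise $c$ is the mean of $u(t)$ over $\Sigma$. Put $w(s)=u(s)-c$. In all cases
$\chi w(s)\in H_A$. The Poincar\'e inequality on an annulus or a half annulus gives,
after scaling, $\|w(t)\|_{L^2(\Sigma)}\le C\lambda\|\nabla u(t)\|_{L^2(\Sigma)}$. Since
$\partial_sw=v$ and $\|v(s)\|_{L^2(\Sigma)}=o(1)$, we obtain the first of the bounds
\begin{equation}\label{eqn-w}
\|w(s)\|_{L^2(\Sigma)}=o(\lambda),\qquad\|w(s)\|_{L^2(D_{3\lambda})}=O(\lambda).
\end{equation}
The second follows from the first and the Poincar\'e inequality on $D_{3\lambda}$. At
the time $t$ we split
\[
u(t)=u^\flat+u^\sharp,\qquad u^\sharp=\chi w(t),\qquad u^\flat=c+(1-\chi)w(t).
\]

\textbf{Step 3. The outer part.}
We have $\nabla u^\flat=(1-\chi)\nabla u-w\nabla\chi$. By \eqref{eqn-outside} and
\eqref{eqn-w},
\[
\|\nabla u^\flat\|_{L^2(D_R)}^2\le2\mu_R+o(1).
\]
For fixed $R$, the mean of $u^\flat$ over $D_R$ is $O(1)$ by \eqref{eqn-w}. Moreover,
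\eqref{eqn-Trudinger} holds on $D_R$ with a number $a$ independent of $R$, as one sees
by the change of variables $\Psi$. Given $\beta>0$, choose $R=R(\beta)$ such that
$4\beta\mu_R<a$. Then
\begin{equation}\label{eqn-outer}
\int_{D_{R(\beta)}}e^{\beta(u^\flat)^2}=O(1).
\end{equation}
Now $u^\flat=c$ on $D_{2\lambda}$, so $\lambda^2e^{\beta c^2}=O(1)$ for every $\beta$.
Using this with $2\beta$, we conclude that
\begin{equation}\label{eqn-c}
\lambda^2e^{\beta c^2}=o(1)\qquad\text{for every }\beta>0 .
\end{equation}

\textbf{Step 4. A Morawetz inequality.}
For $s\in[t,T)$ let
\[
M(s)=\int\chi\,v(s)\bigl(Y\cdot\nabla u(s)+\tfrac12w(s)\bigr).
\]
We will prove that
\begin{equation}\label{eqn-Morawetz}
M(t)\ge m\lambda-o(\lambda).
\end{equation}
First apply \eqref{eqn-momentum} with $X=\chi Y$. We have $X=O(\lambda)$ and
$DX=O(1)$, so the martingale term is $o(\lambda)$ by \eqref{eqn-maximal}. On
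$D_{2\lambda}$ we have $DX=I+O(\lambda)$, and the energy in $\Sigma$ is $o(1)$. Hence
\begin{equation}\label{eqn-M1}
\Bigl[\int\chi v\,Y\cdot\nabla u\Bigr]_t^s
=\int_t^s\!\!\int\chi\bigl(2\Phi(u)-v^2\bigr)+o(\lambda).
\end{equation}
Next let $z(s)=Z(s)-Z(t)$, so that $\|z(s)\|_H=o(1)$. By \eqref{eqn-weak}, $v-z$ is
continuous in $H$ and of class $C^1$ in $H_A^*$, while $\chi w$ is continuous in $H_A$
and of class $C^1$ in $H$. Therefore
\[
\frac{d}{ds}\lb v-z,\chi w\rb=\int\chi\bigl(v^2-|\nabla u|^2-wf(u)\bigr)
-\int w\nabla\chi\cdot\nabla u-\lb z,\chi v\rb .
\]
By \eqref{eqn-w} the last two terms are $o(1)$, and $\lb z,\chi w\rb=o(\lambda)$. We
integrate this identity, divide by two and add \eqref{eqn-M1} to get
\begin{equation}\label{eqn-M2}
M(s)-M(t)=\int_t^s\!\!\int\chi\Bigl(-\fe+3\Phi(u)-\tfrac12wf(u)\Bigr)+o(\lambda).
\end{equation}
For all real numbers $y$ and $c$,
\begin{equation}\label{eqn-potential}
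6\Phi(y)-(y-c)f(y)\le Ce^{Cc^2}.
\end{equation}
Indeed, if $|y|\le\frac{\kappa}{\kappa-6}|c|$, this follows from \ref{A1}. Otherwise
$6/\kappa\le1-c/y\le2$, and \ref{A3} gives
$(y-c)f(y)=(1-c/y)\,yf(y)\ge6\Phi(y)-2C$.

By \eqref{eqn-potential} and \eqref{eqn-c},
$\int\chi(3\Phi(u)-\frac12wf(u))\le o(1)$. Also $\int\chi\fe=m+o(1)$ by
\eqref{eqn-scale}. So \eqref{eqn-M2} implies
\begin{equation}\label{eqn-M3}
M(t)\ge M(s)+m(s-t)-o(\lambda).
\end{equation}
To estimate $M(s)$, we split the integral which defines it. On
$D_{3\lambda}\setminus D_{2(T-s)}$ the $L^2$ norm of $v(s)$ is $o(1)$ by
\eqref{eqn-scale}, and that of $Y\cdot\nabla u+\frac12w$ is $O(\lambda)$ by
\eqref{eqn-w}. This part is thus $o(\lambda)$. The integral over $D_{2(T-s)}$ is at
most
\[
C(T-s)+C(T-s)^{1/2}\|w(s)\|_{L^4(\cO)},
\]
which tends to $0$ as $s\nearrow T$ with $\lambda$ fixed. Letting $s\nearrow T$ in
\eqref{eqn-M3} we obtain \eqref{eqn-Morawetz}.

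\textbf{Step 5. The inner part.}
Define $U=U_\lambda$ on $\bH$ by $U(y)=u^\sharp(\Psi^{-1}(\lambda y))$ for $|y|<3$,
and by zero elsewhere. Under this change of variables $Y\cdot\nabla$ becomes
$y\cdot\nabla$, and $dx=\lambda^2dy$. Since $y$ is tangent to $\partial\bH$, we have
$\int_\bH U\,y\cdot\nabla U=-\int_\bH U^2$. Hence
\[
\lambda^{-2}\bigl\|Y\cdot\nabla u^\sharp+\tfrac12u^\sharp\bigr\|_H^2
=\int_\bH\bigl(|y\cdot\nabla U|^2-\tfrac34U^2\bigr)dy .
\]
At the time $t$, the functions $\chi(Y\cdot\nabla u+\frac12w)$ and
$Y\cdot\nabla u^\sharp+\frac12u^\sharp$ differ by $wY\cdot\nabla\chi$, whose norm in
$H$ is $o(\lambda)$. So \eqref{eqn-Morawetz} and the Young inequality give
\[
2m\le\int_{D_{3\lambda}}v(t)^2
+\int_\bH\bigl(|y\cdot\nabla U|^2-\tfrac34U^2\bigr)dy+o(1).
\]
On the other hand, by \eqref{eqn-scale} and \eqref{eqn-w},
\[
\int_{D_{3\lambda}}v(t)^2+\int_\bH|\nabla U|^2dy\le2m+o(1),\qquad
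\int_{\bH\setminus B_{1+\delta}}|\nabla U|^2dy=o(1)
\]
for every $\delta>0$. Comparing the two estimates which involve $m$, we find in polar
coordinates
\[
\int_\bH\Bigl((1-r^2)|\partial_rU|^2+r^{-2}|\partial_\vartheta U|^2+\tfrac34U^2\Bigr)dy
\le o(1).
\]
The integral of $(r^2-1)|\partial_rU|^2$ over $\{r>1\}$ is at most $C\delta+o(1)$ for
every $\delta\in(0,1)$, and so it is $o(1)$. Consequently
\[
\|U\|_{L^2(\bH)}+\|\nabla U\|_{L^2(\bH\cap B_{1/2})}
+\|\partial_\vartheta U\|_{L^2(\bH)}=o(1).
\]
If $\bH$ is a half plane, we extend $U$ evenly to $\R^2$. Lemma
\ref{lem-anisotropic}, applied along any sequence $\lambda_n\to0$, shows that
\begin{equation}\label{eqn-inner}
\int_{D_{3\lambda}}e^{\beta(u^\sharp)^2}=O(\lambda^2)\qquad\text{for every }\beta>0 .
\end{equation}
Finally, $e^{\beta u(t)^2}\le e^{4\beta(u^\flat)^2}+e^{4\beta(u^\sharp)^2}$, and
$u^\sharp=0$ outside $D_{3\lambda}$. By \eqref{eqn-outer} and \eqref{eqn-inner}, the
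integral of $e^{\beta u(t)^2}$ over $D_{R(4\beta)}$ is $O(1)$. This completes the
proof.
\end{proof}

\section{The main results}\label{sec-main}

In the three theorems below $\cO\subset\R^2$ is a smooth bounded domain, $-A$ is the
Dirichlet or the Neumann Laplacian, and $\fu_0=(u_0,u_1)$ is an arbitrary
$\cF_0$-measurable random variable with values in $\cH=H_A\times L^2(\cO)$.

\begin{theorem}\label{thm-local}
Assume \ref{A1} and \ref{A2}. Then problem \eqref{eqn-SNLWE} has a unique maximal
solution $(\fu,\tau)$. Almost surely on $\{\tau<\infty\}$,
\begin{equation}\label{eqn-criterion}
\int_0^\tau\bigl(\|F(u(t))\|_H+\|G(u(t))\|_{\gamma(K,H)}^2\bigr)dt=\infty .
\end{equation}
If $(\fu^{(i)},\tau^{(i)})$ are the maximal solutions for data which converge to
$\fu_0$ in probability, then for all $T,\eps>0$
\begin{equation}\label{eqn-continuity}
\tP\Bigl(\tau>T,\ \tau^{(i)}>T,\ \sup_{t\le T}\|\fu^{(i)}(t)-\fu(t)\|_\cH\le\eps\Bigr)
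\longrightarrow\tP(\tau>T).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-explosion}
Assume \ref{A1}--\ref{A3}. Then the maximal solution satisfies, almost surely on
$\{\tau<\infty\}$,
\[
\limsup_{t\nearrow\tau}\cE(t)=\infty\qquad\text{and}\qquad
\int_0^\tau\|G(u(t))\|^2_{\gamma(K,H)}dt=\infty .
\]
\end{theorem}

\begin{theorem}\label{thm-global}
Assume \ref{A1}--\ref{A4}. Then problem \eqref{eqn-SNLWE} has a unique global
solution. For each $T$, it depends continuously on the initial datum in the sense of
convergence in probability in $C([0,T];\cH)$. Moreover, with $C$ independent of the
datum,
\begin{equation}\label{eqn-moment}
\tE\bigl[\cE(t)+\|u(t)\|_H^2\bigr]\le Ce^{Ct}\,\tE\bigl[\cE(0)+\|u_0\|_H^2\bigr],
\qquad t\ge0 .
\end{equation}
\end{theorem}

\subsection{A proof of the existence of a unique maximal solution}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Let $\fu^n$ be the solution of the $n$-th problem of Section \ref{subsec-approx}, and
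put
\[
\sigma_n=\inf\{t\ge0:\ \fr(u^n(t))\le1/n\}.
\]
Up to $\sigma_n$, the process $\fu^n$ solves both \eqref{eqn-mild} and the
$(n+1)$-th problem. By \eqref{eqn-stability}, $\fu^{n+1}=\fu^n$ up to $\sigma_n$, and
so $\sigma_n\le\sigma_{n+1}$. Let $\tau=\lim_n\sigma_n$, and let $\fu=\fu^n$ on
$[0,\sigma_n)$. Since $\fr(u_0)>0$, we have $\sigma_n>0$ for large $n$. If
$0<\sigma_n<\infty$, then $\fr(u(\sigma_n))=1/n$ and $\sigma_n<\sigma_{n+1}$. Thus
$\sigma_n\wedge n$ announces $\tau$, and $(\fu,\tau)$ is a local mild solution.

On $\{\tau<\infty\}$ we have $\fr(u(\sigma_n))\to0$. As $\fr$ is continuous and
positive, $u(t)$ has no limit in $H_A$ as $t\nearrow\tau$. On the part of this event
where the integral in \eqref{eqn-criterion} is finite, the right hand side of
\eqref{eqn-mild} does have a limit almost surely. That part is therefore a null set.

Let $(\hat\fu,\hat\tau)$ be another local mild solution with the same datum. Up to
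$\hat\tau_k\wedge\inf\{t:\fr(\hat u(t))\le1/n\}$ it solves the $n$-th problem, so it
equals $\fu^n$ by \eqref{eqn-stability}. Hence $\hat\fu=\fu$ on
$[0,\hat\tau_k\wedge\sigma_n]$ for all $k$ and $n$, and thus on
$[0,\hat\tau\wedge\tau)$. On $\{\tau<\hat\tau\}$ the path $u$ would have a limit at
$\tau$, so this event is null. This proves maximality and uniqueness.

To prove \eqref{eqn-continuity}, fix $n$. By \eqref{eqn-stability}, the solutions of
the $2n$-th problem with data $\fu^{(i)}(0)$ converge to $\fu^{2n}$ in probability,
uniformly on $[0,T]$. On $\{\sigma_n>T\}$ we have $\fu^{2n}=\fu$ and $\fr(u)>1/n$ on
$[0,T]$. If such a solution is within $1/(2n)$ of $\fu$ on $[0,T]$, then
$\fr>1/(2n)$ along it. In that case $\tau^{(i)}>T$ and it equals $\fu^{(i)}$ on
$[0,T]$. Since $\{\sigma_n>T\}$ increases to $\{\tau>T\}$, the assertion follows.
\end{proof}

\subsection{A proof of the explosion criterion}

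\begin{proof}[Proof of Theorem \ref{thm-explosion}]
By \ref{A1}, $|f(s)|\le Ce^{(\alpha+1)s^2}$. So Theorem \ref{thm-nonconc} shows that
$\|F(u(t))\|_H$ is bounded on $[0,\tau)$, almost surely on
$\Omega_*=\{\tau<\infty,\ Q(\tau)<\infty\}$. Then the integral in
\eqref{eqn-criterion} is finite on $\Omega_*$, whence $\tP(\Omega_*)=0$. This is the
second assertion. The first follows from it and Lemma \ref{lem-EQ}.
\end{proof}

\subsection{A proof of the global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Put $\Lambda=C_G/2$ and
\[
\cL=\cE+\Lambda\lb u,v\rb+2\Lambda^2\|u\|_H^2 .
\]
Since $\Lambda|\lb u,v\rb|\le\frac14\|v\|_H^2+\Lambda^2\|u\|_H^2$, the quantity $\cL$
is comparable to $\cE+\|u\|_H^2$. From \eqref{eqn-weak}, by means of the projections
$\Pi_n$, we get
\[
d\lb u,v\rb=\Bigl(\|v\|_H^2-\|\nabla u\|_{L^2}^2-\int uf(u)\Bigr)dt+\lb u,G(u)\,dW\rb .
\]
Together with \eqref{eqn-total}, this shows that the drift of $\cL$ equals
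\[
\tfrac12\|G(u)\|^2_{\gamma(K,H)}-\Lambda\int uf(u)
+\Lambda\bigl(\|v\|_H^2-\|\nabla u\|_{L^2}^2\bigr)+4\Lambda^2\lb u,v\rb .
\]
By \ref{A3}, $|sf(s)|\le sf(s)+C$ and $\cE\ge|\cO|$. So \ref{A4} implies that the
drift is at most $C\cL$. Consequently
\[
0\le e^{-Ct}\cL(t)\le\cL(0)+\mathcal M(t),\qquad t<\tau,
\]
where $\mathcal M$ is a continuous local martingale with $\mathcal M(0)=0$. It is
bounded below, hence almost surely bounded above. Thus the energy is bounded on
$\{\tau<\infty\}$, and Theorem \ref{thm-explosion} gives $\tau=\infty$ almost surely.
Inequality \eqref{eqn-moment} follows by localization and the Fatou lemma. The
continuous dependence is now \eqref{eqn-continuity}.
\end{proof}

\appendix

\section{An example of explosion}\label{sec-example}

Let $-A$ be the Neumann Laplacian and $K=\R$, so that $W$ is a real Wiener process.
Let $f$ be given by \eqref{eqn-model} and $\Phi(s)=1+\int_0^sf$. For
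$\delta\in(0,\frac12)$ put
\[
g=\Phi^{(1+\delta)/2},\qquad G(u)=g\circ u .
\]
Then $g(s)$ is comparable to $e^{2\pi(1+\delta)s^2}$, and \ref{A1}--\ref{A3} hold.

\begin{proposition}\label{prop-example}
Let $u_0$ and $u_1$ be the constant functions with values $x_0$ and $y_0$. Then
$\tP(\tau<\infty)\to1$ as $|x_0|+|y_0|\to\infty$.
\end{proposition}

\begin{proof}
The maximal solution of
\[
dx=y\,dt,\qquad dy=-f(x)\,dt+g(x)\,dW,
\]
regarded as a spatially constant process, is a local mild solution to
\eqref{eqn-SNLWE}. It is unbounded if its lifetime is finite. By Theorem
\ref{thm-local}, this lifetime is $\tau$. We use the Lyapunov function method, see
\cite{Kh}. The generator is $L=L_0+\frac12g^2\partial_y^2$, where
$L_0=y\partial_x-f\partial_y$ annihilates $\sh=\frac12y^2+\Phi(x)$.

Let $\Gamma(x)=\int_0^xg^2$. As $|x|\to\infty$ we have $\Phi f'/f^2\to1$, so the
l'Hospital rule gives $\Gamma f/(g^2\Phi)\to1/(1+\delta)$. Hence
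$\Gamma f\le g^2\Phi+C$ and $|\Gamma|\le Cg^2\le C\sh^{1+\delta}$. With
$\eps=\delta/4$, define
\[
\cW=\sh^{-\eps}-\tfrac{3\eps}{8}\sh^{-\eps-2}\,\Gamma y-\sh^{-1}xy .
\]
Below, $o(1)$ refers to $\sh\to\infty$. Since $|x|^2\le C\log(e\sh)$ and
$\delta<\frac12$, we have $\sh^\eps\cW=1+o(1)$. A direct computation, using
$\eps<\frac18$, gives
\begin{align*}
L\sh^{-\eps}-\tfrac{3\eps}8L_0\bigl(\sh^{-\eps-2}\Gamma y\bigr)
&=-\tfrac\eps2\sh^{-\eps-2}\Bigl(g^2\Phi-\tfrac34\Gamma f+\bigl(\tfrac14-\eps\bigr)g^2y^2\Bigr)
\le-\tfrac\eps8\sh^{-\eps-1}g^2+o(1),\\
-L_0\bigl(\sh^{-1}xy\bigr)&=-2+\sh^{-1}(2\Phi+xf)\le-2+C\sh^{-1}\Phi\log(e\sh).
\end{align*}
The last term is $o(1)$ where $\Phi\le\sh^{1/2}$. Where $\Phi>\sh^{1/2}$ it is
$o(1)\sh^{-\eps-1}g^2$, because there $\Phi^\delta\sh^{-\eps}\ge\sh^{\delta/4}$. The
operator $\frac12g^2\partial_y^2$, applied to the last two terms of $\cW$,
contributes at most
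\[
Cg^2\bigl(\sh^{\delta-\eps-3/2}+|x|\sh^{-3/2}\bigr)=o(1)\sh^{-\eps-1}g^2 .
\]
So there is $\sh_0>1$ such that $L\cW\le-1$ and $\frac12\le\sh^\eps\cW\le2$ on
$\{\sh\ge\sh_0\}$.

Assume that $\sh(x_0,y_0)>\sh_0$, and let $\sigma$ be the first time before $\tau$ at
which $\sh=\sh_0$, with $\sigma=\infty$ if there is none. The It\^o formula and the
Fatou lemma give
\[
\tE[\sigma\wedge\tau]\le\cW(x_0,y_0),\qquad
\tfrac12\sh_0^{-\eps}\,\tP(\sigma<\tau)\le\cW(x_0,y_0).
\]
In particular $\sigma\wedge\tau<\infty$ almost surely, and therefore
\[
\tP(\tau=\infty)\le\tP(\sigma<\tau)\le4\bigl(\sh_0/\sh(x_0,y_0)\bigr)^\eps .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric
spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BLL} E.~Brun, G.~Li and R.~Liu, \emph{Global well-posedness of the
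energy-critical stochastic nonlinear wave equations}, arXiv:2309.14946.

\bibitem{BR} Z.~Brze\'zniak and N.~Rana, \emph{Local solution to an energy critical
2-D stochastic wave equation with exponential nonlinearity in a bounded domain},
J. Differential Equations \textbf{340} (2022), 386--462; arXiv:1901.08123.

\bibitem{BLP} N.~Burq, G.~Lebeau and F.~Planchon, \emph{Global existence for energy
critical waves in 3-D domains}, J. Amer. Math. Soc. \textbf{21} (2008), 831--845.

\bibitem{BP} N.~Burq and F.~Planchon, \emph{Global existence for energy critical
waves in 3-D domains: Neumann boundary conditions}, Amer. J. Math. \textbf{131}
(2009), 1715--1742.

\bibitem{DPZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic equations in infinite
dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{IJ} S.~Ibrahim and R.~Jrad, \emph{Strichartz type estimates and the
well-posedness of an energy critical 2D wave equation in a bounded domain},
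J. Differential Equations \textbf{250} (2011), 3740--3771; arXiv:1008.2633.

\bibitem{IMM1} S.~Ibrahim, M.~Majdoub and N.~Masmoudi, \emph{Global solutions for a
semilinear, two-dimensional Klein--Gordon equation with exponential-type
nonlinearity}, Comm. Pure Appl. Math. \textbf{59} (2006), 1639--1658.

\bibitem{IMM2} S.~Ibrahim, M.~Majdoub and N.~Masmoudi, \emph{Well- and ill-posedness
issues for energy supercritical waves}, Anal. PDE \textbf{4} (2011), 341--367;
arXiv:0906.3092.

\bibitem{Kh} R.~Khasminskii, \emph{Stochastic stability of differential equations},
2nd ed., Springer, 2012.

\bibitem{Mo} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana
Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem{NO} M.~Nakamura and T.~Ozawa, \emph{Global solutions in the critical Sobolev
space for the wave equations with nonlinearity of exponential growth}, Math. Z.
\textbf{231} (1999), 479--487.

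\bibitem{On} M.~Ondrej\'at, \emph{Stochastic nonlinear wave equations in local
Sobolev spaces}, Electron. J. Probab. \textbf{15} (2010), 1041--1091.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion},
3rd ed., Springer, 1999.

\bibitem{SS} J.~Shatah and M.~Struwe, \emph{Well-posedness in the energy space for
semilinear wave equations with critical growth}, Internat. Math. Res. Notices (1994),
no.~7, 303--309.

\bibitem{St1} M.~Struwe, \emph{Global well-posedness of the Cauchy problem for a
super-critical nonlinear wave equation in two space dimensions}, Math. Ann.
\textbf{350} (2011), 707--719.

\bibitem{St2} M.~Struwe, \emph{The critical nonlinear wave equation in two space
dimensions}, J. Eur. Math. Soc. \textbf{15} (2013), 1805--1823.

\end{thebibliography}

\end{document}
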